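\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\dKO}{\widehat{\mathrm{KO}}{}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

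\begin{document}

\title[Fredholm families and differential KO-theory]{Fredholm families and the Clifford module model of differential KO-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berwick-Evans's theorem that locally defined bundles of Clifford modules with superconnection present differential $\KO$-theory as a graded ring. Two explicit operators compare these bundles with Fredholm families, and the product becomes the wedge product of closed forms on $[0,\infty)\times M$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof that differential $\KO$-theory, in every degree $n\in\Z$ and with its product, can be presented by finite-rank bundles of Clifford modules. The presentation is due to Berwick-Evans~\cite{BE}.

A \emph{$\Cl_n$-bundle} on a manifold $M$ consists of bundles of $\Cl_n$-modules on the members of an open cover. On overlaps these agree up to summands that are trivial in the sense of Atiyah--Bott--Shapiro~\cite{ABS}, meaning that they carry an additional odd involution. Superconnections on the local bundles determine a cocycle in the \v{C}ech--de~Rham complex.

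\begin{defn}[Sketch of Definition~\ref{def:dKO}]
A \emph{differential cocycle} is a $\Cl_n$-bundle with superconnections, a closed form on $M$, and a cochain exhibiting this form as cohomologous to the \v{C}ech--de~Rham cocycle. Identify two differential cocycles if they are joined by a concordance with exact Chern--Simons form. The Grothendieck group under direct sum is $\dKO^n(M)$.
\end{defn}

\begin{thm}[{\cite[Theorem~1.2]{BE}}]\label{thm:main}
For all smooth manifolds $M$, compact or not, there is a natural isomorphism of graded rings from $\dKO^\bullet(M)$ to the differential $\KO$-theory of $M$. A $\Cl_n$-module determines an element of $\dKO^n(\pt)$ that lifts its Atiyah--Bott--Shapiro class in $\KO^n(\pt)$.
\end{thm}

The original proof maps $M$ to the classifying space of a topological category of Clifford modules, and quotes the theorem of Hohnhold, Stolz and Teichner~\cite{HST} that this space represents $\KO^n$. It then constructs a differential suspension cocycle and a theory with compact supports in order to check the axioms of Bunke and Schick. We need none of these steps, and we use no result of~\cite{BE}. Apart from basic facts about superconnections and the \v{C}ech--de~Rham complex, we quote only the two results that say what the target of the isomorphism is: the Fredholm description of $\KO$ (Theorem~\ref{thm:ASK}) and the axiomatic description of its differential extension (Theorem~\ref{thm:BS}). The original proof rests on both of them as well.

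\subsection{Comparison with other work}
The model, the passage from operators to $\Cl_n$-bundles by spectral cutoffs, and the final appeal to~\cite{BS} are taken from~\cite{BE}. So is the idea of identifying the Pontryagin character by reduction to degree zero. The closest relatives of $\Cl_n$-bundles are Furuta's vectorial bundles. Gomi~\cite{Gomi1,Gomi2} compares these with Fredholm families by organizing them into a cohomology theory, and Gomi and Terashima~\cite{GT} develop their Chern--Weil theory. Our comparison instead writes down an inverse. It combines three familiar devices: Milnor's refinement of an open cover, the embedding of a vector bundle by a partition of unity, and the Eilenberg swindle.

The decay of the Chern form of $\nabla+tF$ as $t\to\infty$ goes back to Quillen~\cite{Quillen}. It is used by Gomi and Yamashita~\cite{GY} in their refinement of Karoubi's $\KO$-theory, and by Gorokhovsky and Lott~\cite{GL} in their Hilbert bundle model of differential K-theory. Paradan and Vergne~\cite{PV} prove that the resulting relative Chern character is multiplicative in cohomology. We keep the parameter $t$ instead of integrating it out, so that multiplicativity holds for forms.

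\subsection{The definitions}
Some definitions in~\cite{BE} cannot be read literally, and Theorem~\ref{thm:main} is proved with the following repairs. First, we take the gluing condition for $\Cl_n$-bundles to be the composition law of~\cite[\S4.4]{BE}, and we use the evident notion of isomorphism. Second, the Chern--Simons form of a stable equivalence needs an extra term, which matters in odd degrees (Remark~\ref{rmk:CS}). Third, the gluing involutions of a tensor product have to be modified to satisfy the cocycle condition (Remark~\ref{rmk:product}). The two remarks compare our formulas with the printed ones. Covers and superconnections remain arbitrary. The differential index of \cite[Theorem~1.3]{BE} is a separate construction inside the model, and we do not revisit it.

\section{The main idea from spectral cutoffs}

A family $F$ of Clifford linear Fredholm operators gives a $\Cl_n$-bundle: take the low eigenspaces of $F^2$ and glue them using the sign of $F$. To go back, weight the gluing involutions of a $\Cl_n$-bundle by a partition of unity. This produces an odd operator whose eigenvalues run out to $\pm1$ as a summand leaves the bundle, and a swindle completes it to a Fredholm family (Lemma~\ref{lem:exist}). A $2\times2$ matrix shows that the class of this family is determined by the bundle (Lemma~\ref{lem:unique}).

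Products are awkward for $\Cl_n$-bundles, and the \v{C}ech--de~Rham complex is not commutative. For operators, on the other hand, the product is just $F\otimes1+1\otimes F'$. If a connection $\nabla$ preserves the cutoffs, then the Chern forms of $\nabla+tF$ for different cutoffs agree up to forms that decay rapidly as $t\to\infty$. All the differential form data of a cocycle can therefore be stored in a single closed form on $[0,\infty)\times M$, which is the curvature at $t=0$ and is asymptotic to these Chern forms at infinity. Such forms are multiplied by the wedge product.

\section{Clifford modules and $\KO$-theory}

Manifolds are second countable and may have boundary. Vector bundles have locally constant finite rank, and partitions of unity have locally finite supports.

\subsection{Clifford modules}
The superalgebra $\Cl_n$ has $|n|$ anticommuting odd generators, of square $-1$ if $n>0$ and of square $+1$ if $n<0$. A \emph{module} is a graded, separable, real Hilbert space with an action of $\Cl_n$ in which the generators are orthogonal operators. Tensor products are graded. All operators and (super)connections on modules are assumed to graded commute with $\Cl_n$. Let $\Gamma_n$ be $2^{-|n|/2}$ times the product of the generators. In finite dimensions, $\str(T)$ denotes the ordinary supertrace of $\Gamma_nT$.

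The tensor product of a $\Cl_n$-module and a $\Cl_m$-module has the supertrace defined by $\Gamma_n\otimes\Gamma_m$. If $nm<0$, we make it a $\Cl_{n+m}$-module by the usual Morita equivalence: a pair of generators $f,e$ with squares $-1,+1$ is removed by restricting to an eigenspace of the involution $fe$. One eigenspace preserves $\str$ and the other changes its sign. We choose the first. Two Morita equivalences between the same pair of Clifford algebras differ by tensoring with $\R^{1|0}$ or $\R^{0|1}$, so the one preserving $\str$ is unique up to isomorphism. Since the flip carries $\Gamma_m\otimes\Gamma_n$ to $(-1)^{nm}\Gamma_n\otimes\Gamma_m$, we obtain natural isometries
\begin{equation}\label{eq:coherence}
(H\otimes H')\otimes H''\cong H\otimes(H'\otimes H''),\qquad H'\otimes H\cong(\R^{0|1})^{\otimes|nm|}\otimes H\otimes H'.
\end{equation}

\subsection{Chern forms}
Superconnections $\A=\sum_j\A_{(j)}$ are assumed self-adjoint: $\A_{(1)}$ is a metric connection, and $\A_{(j)}^\dagger=(-1)^{j(j+1)/2}\A_{(j)}$ for $j\neq1$. On a bundle of $\Cl_n$-modules, put
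\[
\Ch(\A)=\str\exp(-\A^2)\ \in\ \Omega^{(n)}(M):=\bigoplus_{k\equiv n\bmod4}\Omega^k(M).
\]
This form is closed, natural, additive and multiplicative~\cite{Quillen}. To check its degrees, note that the coefficient $T$ of a $k$-form in $\exp(-\A^2)$ has parity $k$ and satisfies $T^\dagger=(-1)^{k(k-1)/2}T$, while $\Gamma_n^\dagger=(-1)^{n(n+1)/2}\Gamma_n$. Thus $\str T=0$ unless $k-n=2l$ is even, and in that case transposition gives $\str T=(-1)^l\str T$. The formal variable $u$ of~\cite{BE} only records degrees, and we have set it to~$1$. Duhamel's formula gives the standard estimate:
\begin{equation}\label{eq:estimate}
\parbox{0.85\textwidth}{where $\A_{(0)}^2\ge q\geq 0$, the form $\Ch(\A)$ and each of its derivatives are bounded by $\exp(-q)$ times a polynomial in the coefficients of $\A$ and their derivatives.}
\end{equation}

\subsection{Fredholm families}
A \emph{family} over $M$ is a norm-smooth map $F$ from $M$ to the odd self-adjoint Fredholm operators on a $\Cl_n$-module $H$.

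\begin{thm}[Atiyah--Singer, Karoubi {\cite{AS,Kar1,Kar2}}]\label{thm:ASK}
A family has a natural class $[F]\in\KO^n(M)$, and every class arises in this way. Two families have the same class if and only if they become homotopic after adding constant invertible families and identifying the modules. Invertible families have class zero. The sum and product are given by $F\oplus F'$ and $F\otimes1+1\otimes F'$. If $n=0$ and $\ker F$ is a vector bundle, then $[F]$ is the class of this graded bundle. If $M=\pt$, then $[F]$ is the Atiyah--Bott--Shapiro class of $\ker F$.
\end{thm}

See also \cite[III.10]{LM} and \cite[\S2]{Ebert}, and \cite[p.~19]{DK} for the product. Continuous families and homotopies can be smoothed, because the Fredholm operators are open in a Banach space. Let $\overline H$ be $H$ with the grading reversed and the generators negated. The family $-F$ on $\overline H$ has class $-[F]$, since $\left(\begin{smallmatrix}F&s\\s&-F\end{smallmatrix}\right)$ is invertible for $s>0$.

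\subsection{Differential $\KO$-theory}
The ring $\KO^\bullet(\pt)\otimes\R$ is a Laurent polynomial ring on a generator of degree $-4$. Hence the Pontryagin character is a map $\ph\colon\KO^n(M)\to\mathrm H^{(n)}(M):=\bigoplus_{k\equiv n\bmod 4}\mathrm H^k(M;\R)$. We scale the generator so that $\ph(E)=[\Ch(\nabla)]$ for a vector bundle $E$ with connection $\nabla$.

A \emph{multiplicative differential extension} of $\KO$ is a contravariant functor $\widehat E^\bullet$ from all manifolds to graded commutative rings, with natural ring maps $R\colon\widehat E^n\to\Omega^{(n)}_{\rm cl}$ and $I\colon\widehat E^n\to\KO^n$ and a natural additive map $a$, such that
\begin{equation}\label{eq:axioms}
Ra=d,\qquad[R(x)]=\ph(I(x)),\qquad a(\psi)\cdot x=a(\psi\wedge R(x)),
\end{equation}
and the following sequence is exact:
\begin{equation}\label{eq:exact}
\KO^{n-1}(M)\xrightarrow{\ph}\Omega^{(n-1)}(M)/\im d\xrightarrow{a}\widehat E^n(M)\xrightarrow{I}\KO^n(M)\to0.
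\end{equation}

\begin{thm}[Bunke--Schick {\cite[Theorem~1.7]{BS}}]\label{thm:BS}
Any two multiplicative differential extensions of $\KO$ are naturally isomorphic as graded rings, compatibly with $R$, $I$ and $a$.
\end{thm}

Their theorem applies because $\KO^\bullet(\pt)$ is countable and rationally even. \emph{Differential $\KO$-theory} means this extension, realized for instance by the groups of Hopkins and Singer~\cite{HS} with the product of~\cite{Upmeier}.

\section{$\Cl_n$-bundles and Fredholm families}

\subsection{$\Cl_n$-bundles}

\begin{defn}
A \emph{$\Cl_n$-bundle} $V$ on $M$ consists of
\begin{enumerate}
\item an open cover $\{U_i\}$ of $M$;
\item for each nonempty finite set $\sigma$ of indices, a bundle of $\Cl_n$-modules $V_\sigma$ over $U_\sigma=\bigcap_{i\in\sigma}U_i$;
\item for $\sigma\subset\tau$, an even isometric embedding $V_\sigma\subset V_\tau$ over $U_\tau$, and an odd self-adjoint involution $e_{\sigma\tau}$ of the orthogonal complement $V_\tau\ominus V_\sigma$.
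\end{enumerate}
For $\sigma\subset\tau\subset\rho$, the embeddings must compose and $e_{\sigma\rho}=e_{\sigma\tau}\oplus e_{\tau\rho}$. We extend $e_{\sigma\tau}$ by zero on $V_\sigma$. We call $V$ \emph{ordered} if the index set is totally ordered and $V_\sigma=V_{\max\sigma}$.
\end{defn}

An \emph{isomorphism} matches the nonempty members of two covers and identifies the remaining data. Direct sums are formed on the cover $\{U_i\cap U'_j\}$. A \emph{concordance} is a $\Cl_n$-bundle on $\R\times M$ together with identifications of its restrictions to $0$ and $1$ with two given bundles. We write $r$ for the coordinate on $\R$.

Let $\{W_a\}$ be an open cover with $W_a\subset U_{\sigma(a)}$. Assigning $V_{\bigcup_{a\in S}\sigma(a)}$ to $W_S$ defines a \emph{refinement} of $V$, which is \emph{simple} if each $\sigma(a)$ has one element. A refinement is concordant to $V$: refine the pullback of $V$ to the cover
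\begin{equation}\label{eq:refine}
\{(-\infty,1)\times U_i\}\cup\{(0,\infty)\times W_a\}.
\end{equation}
In particular, allowing isomorphisms after refinement would not change the concordance classes.

Concordances can be glued end to end, and a concordance from $V$ to itself can be closed up over $S^1\times M$. To do this, reparametrize so that the data are constant near the ends. Then pass to a simple refinement, unchanged near the ends, whose members have length less than $1/3$ in the $r$-direction, and merge the open sets that are matched at the joint.

\subsection{Index bundles}

\begin{defn}
A $\Cl_n$-bundle $V$ is an \emph{index bundle} of a family $F$ on $H$ if, up to isomorphism, each $V_\sigma$ is an $F$-invariant subbundle of $U_\sigma\times H$ with $F$ invertible on $V_\sigma^\perp$, the embeddings are the inclusions, and $e_{\sigma\tau}=F/|F|$ on $V_\tau\ominus V_\sigma$.
\end{defn}

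Refinements, pullbacks and direct sums of index bundles are again index bundles.

\begin{ex}
For $k\in\N$, let $U_k$ be the set of points at which, for some $\lambda>0$ outside the spectrum of $F^2$, the spectral subspace of $F^2$ for $[0,\lambda)$ has dimension $k$. This subspace $V_k$ does not depend on $\lambda$. The $U_k$ form an open cover, and Cauchy's integral formula shows that $V_k$ is a smooth subbundle. We obtain an ordered index bundle $\Ind F$, which is compatible with pullback.
\end{ex}

\begin{lem}\label{lem:exist}
Every $\Cl_n$-bundle has an ordered refinement that is isomorphic to a refinement of $\Ind F$ for some family $F$.
\end{lem}

\begin{proof}
\emph{Ordering.} Take a partition of unity $\{\lambda_i\}$ subordinate to the cover, and let $W_\sigma\subset U_\sigma$ be the open set where $\min_{i\in\sigma}\lambda_i>\max_{j\notin\sigma}\lambda_j$, with $\max\emptyset=0$. These sets cover $M$, and two of them meet only if their indices are nested. Any total order extending inclusion makes this refinement ordered. So we may assume that $V$ is ordered, with bundles $V_k\to U_k$ and involutions $e_{jk}$.

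\emph{A finite-rank operator.} Take a partition of unity $\{\rho_k\}$ subordinate to $\{U_k\}$. At $x\in M$, the indices with $\rho_k(x)>0$ give a flag
\begin{equation}\label{eq:flag}
V_{k_0}\subset\dots\subset V_{k_m}=:E_x.
\end{equation}
The smooth operators $\sum_{j<k}\rho_je_{jk}$ on the $V_k$ are compatible with the inclusions, so they define an operator $D$ on $E_x$. It vanishes on $V_{k_0}$, and on $V_{k_i}\ominus V_{k_{i-1}}$ it is $\rho_{k_0}+\dots+\rho_{k_{i-1}}$ times the gluing involution.

Each point has a neighborhood over which all the $E_x$ lie in one trivial bundle of modules $V_l$: take the largest $l$ such that the point lies in the support of $\rho_l$. Cover $M$ by countably many such neighborhoods, and multiply the trivializations by subordinate functions $\psi_\alpha$ with $\sum\psi_\alpha^2=1$. This embeds each $E_x$ isometrically in a fixed module $H_0$, the Hilbert sum of the fibers. The embedding is smooth on each $V_k$ over $\{\rho_k>0\}$.

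If $f$ is a smooth function that equals a constant $f_\infty$ for $|y|\geq3/4$, extend $f(D)$ to $H_0$ by $f_\infty$ on $E_x^\perp$. The result is norm-smooth in $x$. Indeed, near a point whose top index in \eqref{eq:flag} is $k$, we have $\rho_k>0$ and $\sum_{j\le k}\rho_j>3/4$, so that $f(D)=f_\infty$ on $V_k^\perp$.

\emph{The swindle.} Choose smooth functions $f_0,f_1$ (even) and $f$ (odd) with $f_0^2+f^2+f_1^2=1$ as follows. On $[-\frac12,\frac12]$, we have $f_0=0$ and $f$ increases strictly from $-1$ to $1$. Outside this interval $f_1=0$, and $f_0=1$ for $|y|\ge3/4$. Grade $\ell^2(\N)$ by giving the basis vector $v_i$ the parity of $i$. Let $J_0$ exchange $v_{2i}$ and $v_{2i+1}$. Let $J_1$ exchange $v_{2i+1}$ and $v_{2i+2}$ and kill $v_0$. On $H_0\otimes\ell^2(\N)$, define
\[
F=f_0(D)\otimes J_0+f(D)\otimes1+f_1(D)\otimes J_1.
\]
The middle term anticommutes with the other two, and $f_0f_1=0$. Hence $F^2=1-f_1(D)^2\otimes p$, where $p$ is the projection onto $v_0$. Thus $F$ is Fredholm. Moreover, $F^2<1$ exactly on the part of $E_x=E_x\otimes v_0$ where $|D|<1/2$, and there $F=f(D)$.

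The open sets $W_k=\{\rho_k>0,\ \sum_{j<k}\rho_j<1/2\}$ cover $M$, since $x\in W_{k_0}$. Over $W_k$ we have $|D|\le\sum_{j<k}\rho_j$ on $V_k$ and $|D|\ge\sum_{j\le k}\rho_j$ on $E_x\ominus V_k$. So $V_k$ is a spectral subspace of $F^2$ as in the definition of $\Ind F$. On overlaps, $F/|F|=D/|D|$ is the gluing involution. After splitting each $W_k$ according to the rank of $V_k$, we have the required refinement.
\end{proof}

For a bundle of modules $E\to M$, viewed as a $\Cl_n$-bundle with one open set, the construction gives $D=0$ and $\ker F=E$.

\begin{lem}\label{lem:unique}
If an ordered $\Cl_n$-bundle is an index bundle of both $F$ and $F'$, then $[F]=[F']$.
\end{lem}

\begin{proof}
Let $T_k\colon H'\to H$ be the partial isometry that identifies the two copies of $V_k$, and put $T=\sum\rho_kT_k$ for a partition of unity $\{\rho_k\}$. For a smooth function $s>\|F\|+\|F'\|$, consider the family
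\[
G=\begin{pmatrix}F&sT\\sT^\dagger&-F'\end{pmatrix}\qquad\text{on }H\oplus\overline{H'}.
\]
It is a finite-rank perturbation of its diagonal, so $[G]=[F]-[F']$. We show that $G$ is invertible. At each point, $G$ is block diagonal with respect to the two copies of the flag~\eqref{eq:flag}. On the block of $V_{k_0}$ we have $T=1$, and $G$ is invertible by the choice of $s$. On the block of $E_x^\perp$ we have $T=0$, and $F$ and $F'$ are invertible. On the block of $V_{k_i}\ominus V_{k_{i-1}}$, the operator $T$ is a scalar, and $F$ and $F'$ have the same sign $e$. There the anticommutator of $G$ with $e\oplus(-e)$ is $2|F|\oplus2|F'|>0$, so $G$ has no kernel.
\end{proof}

\begin{prop}\label{prop:KO}
There is a natural additive bijection $V\mapsto[V]$ from concordance classes of $\Cl_n$-bundles on $M$ to $\KO^n(M)$, with $[V]=[F]$ whenever $V$ is an index bundle of $F$.
\end{prop}

\begin{proof}
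Suppose that index bundles $V_0$ of $F_0$ and $V_1$ of $F_1$ are concordant. Lemma~\ref{lem:exist}, applied to the concordance, gives a family $\widetilde F$ on $\R\times M$. At $r=i\in\{0,1\}$ it gives an ordered refinement of $V_i$ that is an index bundle of both $F_i$ and $\widetilde F|_{r=i}$. By Lemma~\ref{lem:unique}, $[F_0]=[F_1]$.

By Lemma~\ref{lem:exist} again, every $V$ is concordant to some $\Ind F$. So $[V]:=[F]$ is well defined, and it is clearly natural, additive and surjective. It is injective by Theorem~\ref{thm:ASK}. Indeed, $\Ind$ takes homotopies to concordances, and for invertible $J$ the small cutoffs form a common refinement of $\Ind F$ and $\Ind(F\oplus J)$.
\end{proof}

\section{Differential cocycles}

\subsection{The \v{C}ech--de~Rham cocycle}
We use alternating \v{C}ech cochains of differential forms, with total differential $\D=\delta+(-1)^pd$ in \v{C}ech degree $p$. The inclusion of global forms is a quasi-isomorphism~\cite[\S8]{BT}. A cochain has \emph{degree $n$} if its component in \v{C}ech degree $p$ takes values in $\Omega^{(n-p)}$.

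\begin{lem}\label{lem:cocycle}
Arbitrary superconnections $\A_\sigma$ on the bundles $V_\sigma$ of a $\Cl_n$-bundle determine a cocycle $c(V,\A)$ of degree $n$ with $c_i=\Ch(\A_i)$. It is compatible with pullbacks, simple refinements and direct sums.
\end{lem}

\begin{proof}
Fix a smooth function $\chi$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. For a chain $\sigma_0\subseteq\dots\subseteq\sigma_k$, write $V_j=V_{\sigma_j}$, $\A_j=\A_{\sigma_j}$ and $e_j=e_{\sigma_j\sigma_k}$. For a superconnection $\A'$ on $V_k$, let $\A'^\perp$ be its compression to $V_k\ominus V_j$, and put
\begin{equation}\label{eq:path}
P_j^s\A'=(1-\chi(s))\A'+\chi(s)(\A_j\oplus\A'^\perp)+se_j.
\end{equation}
Regard $\B=P_0^{s_0}\cdots P_{k-1}^{s_{k-1}}\A_k$ as a superconnection over $[0,\infty)^k\times U_{\sigma_k}$.

On the face $s_j=0$, it is the superconnection of the chain with $\sigma_j$ omitted. Where $s_j\ge1$, it is block diagonal for $V_j\oplus(V_k\ominus V_j)$. The first block is the superconnection of the chain $\sigma_0\subseteq\dots\subseteq\sigma_j$, and does not involve $s_j,\dots,s_{k-1}$. The degree zero part of the second block is $\sum s_le_l$ plus a term bounded in $s$, and $(\sum s_le_l)^2\ge s_j^2$ on this block because $e_le_{l'}\ge0$. When $s_j$ is the largest coordinate, the second block therefore contributes a rapidly decreasing form, by \eqref{eq:estimate}.

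It follows that $C(\sigma_0,\dots,\sigma_k)=\int_{[0,\infty)^k}\Ch(\B)$ converges to a smooth form. Apply Stokes' theorem on $[0,L]^k$ and let $L\to\infty$. Of the faces $s_j=L$, only the one with $j=k-1$ survives, and it gives $C(\sigma_0,\dots,\sigma_{k-1})$. Thus
\[
(-1)^k\,dC(\sigma_0,\dots,\sigma_k)=\sum_{j=0}^k(-1)^jC(\sigma_0,\dots,\widehat{\sigma_j},\dots,\sigma_k).
\]
Barycentric subdivision is a chain map, so the sum over permutations
\[
c_{i_0\dots i_k}=(-1)^k\sum_\pi\sgn(\pi)\,C\bigl(\{i_{\pi(0)}\},\{i_{\pi(0)},i_{\pi(1)}\},\dots,\{i_0,\dots,i_k\}\bigr)
\]
defines a cocycle. The formula is alternating and makes sense for repeated indices, and $C$ is natural and additive. This gives the stated compatibilities.
\end{proof}

\begin{rmk}\label{rmk:CS}
The Chern--Simons forms of \cite[\S6.2]{BE} are built on the assumption that $V_\tau\ominus V_\sigma$ is a sum of two submodules exchanged by $e$. This fails for the irreducible $\Cl_1$-module $\R^{1|1}$. The term $se_j$ in \eqref{eq:path} is the correction. For a connection $\nabla$ commuting with $e$, it contributes $\int_0^\infty\Ch(\nabla+se)$, a multiple of $\str(e\exp(-\nabla^2))$. This vanishes when the assumed splitting exists and is parallel. It cannot be dropped in general: for odd $n$ the Chern and Chern--Simons forms of ordinary connections vanish, whereas $\ph$ is nonzero on $\KO^1(S^1)$. The same transgression appears in the suspension cocycle of \cite[\S7.5]{BE}.
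\end{rmk}

\subsection{The groups $\dKO^n(M)$}

\begin{defn}\label{def:dKO}
A \emph{differential cocycle} $x=(V,\A,\omega,\phi)$ of degree $n$ consists of a $\Cl_n$-bundle $V$, superconnections $\A_\sigma$, a closed form $\omega=\omega_x\in\Omega^{(n)}(M)$, and a cochain $\phi$ of degree $n-1$ with
\[
\omega-c(V,\A)=\D\phi.
\]
A \emph{concordance} is a differential cocycle $\widetilde x$ on $\R\times M$, and its \emph{Chern--Simons form} is the fiber integral $\int_0^1\omega_{\widetilde x}$. Write $x_0\sim x_1$ if there is a concordance from $x_0$ to $x_1$ with exact Chern--Simons form. Let $\dKO^n(M)$ be the Grothendieck group of equivalence classes under direct sum.
\end{defn}

The gluing of concordances described after \eqref{eq:refine} applies to differential cocycles, so $\sim$ is transitive. By \eqref{eq:refine}, a simple refinement of $x$ is equivalent to $x$. The class $[V]$ and, by Stokes' theorem, the form $\omega$ depend only on $[x]\in\dKO^n(M)$. Every pair $(V,\A)$ extends to a differential cocycle, because $c(V,\A)$ is cohomologous to a global form.

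For $\psi\in\Omega^{(n-1)}(M)$, put $x+\psi=(V,\A,\omega+d\psi,\phi+\psi)$, and let $\langle\psi\rangle$ be the class of $0+\psi$. Then $[x+\psi]=[x]+\langle\psi\rangle$.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item[(a)] If $\widetilde x$ is a concordance from $x_0$ to $x_1$, then $x_1\sim x_0+\int_0^1\omega_{\widetilde x}$.
\item[(b)] If $x$ and $x'$ have $[V]=[V']$, then $x'\sim x+\psi$ for some $\psi$.
\item[(c)] We have $\langle\psi\rangle=0$ if and only if $\psi\equiv\int_{S^1}\omega_z$ modulo exact forms, for some differential cocycle $z$ on $S^1\times M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) With $\psi=\int_0^1\omega_{\widetilde x}$, the concordance $\widetilde x+(1-r)\psi$ has zero Chern--Simons form.

(b) By Proposition~\ref{prop:KO} there is a concordance from $V$ to $V'$. Extend the given superconnections over it, and extend the result to a differential cocycle. By (a), this reduces us to the case $(V,\A)=(V',\A')$. Then $\D(\phi'-\phi)$ is a global form, so $\phi'=\phi+\psi+\D\xi$ with $\psi$ global. The cochain $\phi+\psi+\D(r\xi)$ defines a concordance from $x+\psi$ to $x'$ with zero Chern--Simons form.

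(c) The concordance just used shows that $\langle\psi\rangle=0$ for exact $\psi$. Applying (a) to the pullback of $z$ to $\R\times M$ gives $\langle\int_{S^1}\omega_z\rangle=0$. Conversely, if $\langle\psi\rangle=0$, then for some $x$ there is a concordance $\widetilde x$ from $x+\psi$ to $x$ with exact Chern--Simons form. Then $\widetilde x+(r-1)\psi$ is a concordance from $x$ to itself whose Chern--Simons form is $\psi$ modulo exact forms. Close it up to obtain $z$.
\end{proof}

\section{The ring structure}

\subsection{Split cocycles}
Call a form on $[0,\infty)\times M$ \emph{negligible} if it and all its derivatives decay faster than any power of the coordinate $t\in[0,\infty)$, locally uniformly in $M$. On negligible forms, the operator $h\beta=-\int_t^\infty\iota_{\partial_t}\beta$ satisfies $dh+hd=\id$. With the sign $(-1)^p$ in \v{C}ech degree $p$, it also satisfies $\D h+h\D=\id$ on negligible cochains.

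Let $F$ be a family on $H$. A \emph{connection} is $\nabla=d+A$, where $A$ is a norm-smooth $1$-form valued in even skew-adjoint bounded operators. A \emph{chart} for $(F,\nabla)$ is a finite-rank bundle of submodules $V\subset U\times H$ over an open set $U$, preserved by $F$ and $\nabla$, such that $F$ is invertible on $V^\perp$. For a chart, put
\[
\Theta_V=\Ch\bigl((\nabla+tF)|_V\bigr)\in\Omega^{(n)}([0,\infty)\times U).
\]
By \eqref{eq:estimate}, $\Theta_V$ and its derivatives grow at most polynomially in $t$. If $V$ and $V'$ are charts, then $V+V'$ is invariant under parallel transport, so it has locally constant rank and is a chart on the overlap. Comparing both with $V+V'$, we see from \eqref{eq:estimate} that $\Theta_V-\Theta_{V'}$ is negligible.

\begin{defn}
A \emph{split cocycle} is a triple $(F,\nabla,\Theta)$ such that the charts of $(F,\nabla)$ cover $M$, and $\Theta\in\Omega^{(n)}([0,\infty)\times M)$ is a closed form with $\Theta-\Theta_V$ negligible for every chart $V$.
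\end{defn}

It suffices to check the last condition on a collection of charts covering $M$.

\begin{lem}\label{lem:split}
Every family is part of a split cocycle. Two split cocycles with homotopic families are the restrictions to $r=0$ and $r=1$ of a split cocycle on $\R\times M$.
\end{lem}

\begin{proof}
Let $\gamma$ be the reflection in the bundle $V_k$ of $\Ind F$, and let $\chi$ be a smooth function supported in $U_k$. Replace a connection $\nabla$ by $\nabla+\frac12\chi(\gamma\nabla\gamma-\nabla)$. Then $V_k$ becomes a chart over the interior of $\{\chi=1\}$. All previous charts remain charts, because their projections commute with $F$ and hence with $\gamma$. Repeating this for a locally finite sequence of functions $\chi$, we can make the charts cover any closed set, while changing $\nabla$ only in a prescribed neighborhood of that set.

Once charts $V_i$ cover $M$, put $\Theta'=\sum\rho_i\Theta_{V_i}$ for a partition of unity. Then each $\Theta'-\Theta_V$ is negligible, and hence so is $d\Theta'$. The form $\Theta=\Theta'-h\,d\Theta'$ completes the split cocycle.

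For the second claim, choose a homotopy and a connection on $\R\times M$ that agree with the given data for $r\le1/3$ and for $r\ge2/3$. Modify the connection within $(0,1)\times M$ so that charts also cover $[1/3,2/3]\times M$, and choose $\Theta$. The given forms differ from the restrictions of $\Theta$ to $r=0$ and $r=1$ by closed negligible forms $\beta_0$ and $\beta_1$. Correct $\Theta$ by $d\bigl((1-r)h\beta_0+r\,h\beta_1\bigr)$.
\end{proof}

A split cocycle determines a differential cocycle as follows. Charts $V_i$ covering $M$ give an index bundle $V$ of $F$, with $V_\sigma=\sum_{i\in\sigma}V_i$. For the superconnections $\nabla+tF$ over $[0,\infty)\times M$, the superconnection in the proof of Lemma~\ref{lem:cocycle} is simply $\B=\nabla+tF+\sum s_je_j$. If $k\geq1$, only its summand on $V_{\sigma_k}\ominus V_{\sigma_{k-1}}$ involves $s_{k-1}$, and there $\B_{(0)}^2=(t|F|+\sum s_j)^2$. By \eqref{eq:estimate}, the components of $c(V,\nabla+tF)$ in positive \v{C}ech degree are negligible. So $\Theta-c(V,\nabla+tF)$ is a negligible cocycle, and
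\begin{equation}\label{eq:associated}
\Bigl(V,\ \nabla,\ \Theta|_{t=0},\ h\bigl(\Theta-c(V,\nabla+tF)\bigr)\big|_{t=0}\Bigr)
\end{equation}
is a differential cocycle. Its class does not depend on the chosen charts, since two choices are simple refinements of their union. The class is natural, and it is additive under direct sums, as one sees from the charts $V_i\oplus V_j'$. It is unchanged by adding a constant invertible family with the connection $d$.

Let $\eta(t)$ be a compactly supported function with $\eta(0)=1$. Adding $d(\eta\psi)$ to $\Theta$ adds $\psi$ to \eqref{eq:associated}. Together with Lemmas~\ref{lem:formal}(b) and~\ref{lem:split}, this shows that \emph{every element of $\dKO^n(M)$ is the class of a split cocycle}.

\subsection{Products}
The product of split cocycles is
\begin{equation}\label{eq:product}
(F,\nabla,\Theta)\cdot(F',\nabla',\Theta')=(F\otimes1+1\otimes F',\ \nabla\otimes1+1\otimes\nabla',\ \Theta\wedge\Theta').
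\end{equation}
The new family squares to $F^2\otimes1+1\otimes F'^2$, so tensor products of charts are charts. Moreover $\Theta_{V\otimes V'}=\Theta_V\wedge\Theta_{V'}$, and this differs negligibly from $\Theta\wedge\Theta'$ because $\Theta_V$ and $\Theta_{V'}$ grow polynomially. Hence \eqref{eq:product} is a split cocycle.

\begin{prop}\label{prop:ring}
Formula \eqref{eq:product} makes $\dKO^\bullet(M)$ a graded commutative ring, naturally in $M$. The maps $x\mapsto[V]$ and $x\mapsto\omega_x$ are multiplicative, and $\langle\psi\rangle\cdot[y]=\langle\psi\wedge\omega_y\rangle$.
\end{prop}

\begin{proof}
Let $x_0,x_1,y$ be split cocycles with $[x_0]=[x_1]$. After adding constant invertible families, which changes neither $[x_i]$ nor $[x_iy]$, the families of $x_0$ and $x_1$ are homotopic. Lemma~\ref{lem:split} joins $x_0$ to $x_1$ by a split cocycle $\widetilde x$. Put $\psi=\int_0^1\omega_{\widetilde x}$. Lemma~\ref{lem:formal}(a), applied to $\widetilde x$ and to $\widetilde xy$, gives
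\[
\langle\psi\rangle=0,\qquad[x_1y]-[x_0y]=\langle\psi\wedge\omega_y\rangle.
\]
By Lemma~\ref{lem:formal}(c), $\psi\equiv\int_{S^1}\omega_z$ for a cocycle $z$, which we may take to be split. Then $\psi\wedge\omega_y\equiv\int_{S^1}\omega_{zy}$, and so $\langle\psi\wedge\omega_y\rangle=0$. Thus $[xy]$ depends only on $[x]$ and $y$, and it is additive in $[x]$.

The unit is $(0,d,1)$ on $\R^{1|0}$. Let $\epsilon$ be $(0,d,-1)$ on $\R^{0|1}$. Then $[\epsilon]=-1$ by Lemma~\ref{lem:formal}(b), because $\Omega^{(-1)}(\pt)=0$. By \eqref{eq:coherence}, the product is associative up to isomorphism, and $yx\cong\epsilon^{|nm|}xy$ for $x,y$ of degrees $n,m$. Hence $[yx]=(-1)^{nm}[xy]$, which also shows that the product is well defined and additive in the second variable.

Multiplicativity of $[V]=[F]$ is part of Theorem~\ref{thm:ASK}, and that of $\omega=\Theta|_{t=0}$ is clear. Finally, $\langle\psi\rangle$ is represented by the form $d(\eta\psi)$ on the zero module. Its product with $y=(F',\nabla',\Theta')$ is the form $d(\eta\psi\wedge\Theta')$ on the zero module, and $h\,d(\eta\psi\wedge\Theta')|_{t=0}\equiv\psi\wedge\omega_y$ modulo exact forms.
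\end{proof}

\begin{rmk}\label{rmk:product}
Over $U_i\cap U'_j$, the product has the bundle $V_i\otimes V'_j$ with the tensor product connection. Put $\beta=h(\Theta-\Theta_{V_i})$ and $\beta'=h(\Theta'-\Theta_{V'_j})$. Then $\Theta\Theta'-\Theta_{V_i}\Theta_{V'_j}=d(\beta\Theta'+(-1)^n\Theta_{V_i}\beta')$. So modulo exact forms the local form of the product is
\[
\phi_i\,\Ch(\nabla'|_{V_j'})+(-1)^n\Ch(\nabla|_{V_i})\,\phi'_j+\phi_i\,d\phi'_j.
\]
These are the formulas of \cite[\S7.3]{BE}. The change is in the gluing. On a tensor product of two complements, the cocycle condition would force an involution induced from the factors to equal both $e\otimes1$ and $1\otimes e'$, which anticommute. The sign of $F\otimes1+1\otimes F'$ interpolates between the two.
\end{rmk}

\subsection{Identification with differential $\KO$-theory}
It remains to compare $\omega$ with the Pontryagin character. Multiplicativity does this without any computation.

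\begin{lem}\label{lem:ph}
There is a real constant $\mu\ne0$ such that $[\omega]=\mu^n\,\ph[V]$ for every differential cocycle of degree $n$.
\end{lem}

\begin{proof}
By Propositions~\ref{prop:KO} and~\ref{prop:ring} and Lemma~\ref{lem:formal}(b), $[V]\mapsto[\omega]$ is a natural ring map $\ch\colon\KO^\bullet(M)\to\mathrm H^{(\bullet)}(M)$. It agrees with $\ph$ on vector bundles. These generate $\KO^0$ of a connected manifold, which has the homotopy type of a finite-dimensional complex. So $\ch=\ph$ in degree zero.

Let $\theta\in\KO^1(S^1)$ be the suspension class and $b\in\KO^{-8}(\pt)$ the Bott class. Their characters lie in one-dimensional spaces, so $\ch(\theta)=\mu\,\ph(\theta)$ and $\ch(b)=\lambda\,\ph(b)$ for constants $\mu$ and $\lambda$, where $\lambda\neq0$ because $b$ is invertible. Given $z\in\KO^n(M)$, choose $j$ with $k=8j-n\ge0$. The class $\theta^{\times k}\times b^jz$ on $(S^1)^k\times M$ has degree zero, so the K\"unneth theorem gives $\mu^k\lambda^j\ch(z)=\ph(z)$. The case $z=1$, $j=1$ shows that $\mu^8\lambda=1$. Therefore $\ch(z)=\mu^n\ph(z)$.
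\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\dKO^n(M)$, define
\[
I[x]=[V],\qquad R[x]=\mu^{-n}\omega_x,\qquad a(\psi)=\langle\mu^n\psi\rangle.
\]
By Proposition~\ref{prop:ring} and Lemma~\ref{lem:ph}, $R$ and $I$ are ring maps and \eqref{eq:axioms} holds. The map $I$ is surjective by Proposition~\ref{prop:KO}, and its kernel is the image of $a$ by Lemma~\ref{lem:formal}(b). By Lemmas~\ref{lem:formal}(c) and~\ref{lem:ph}, the kernel of $a$ is
\[
\int_{S^1}\ph\bigl(\KO^n(S^1\times M)\bigr)=\ph\bigl(\KO^{n-1}(M)\bigr),
\]
where we used $\KO^n(S^1\times M)=\KO^n(M)\oplus\theta\times\KO^{n-1}(M)$. So \eqref{eq:exact} is exact, and $\dKO^\bullet$ is a multiplicative differential extension of $\KO$. Theorem~\ref{thm:BS} gives the natural ring isomorphism, compatible with $R$, $I$ and $a$.

Finally, a finite-dimensional $\Cl_n$-module $W$ gives the split cocycle $(0,d,\str(\id_W))$ over the point. This assignment respects sums and tensor products. By Theorem~\ref{thm:ASK}, the image of this cocycle under $I$ is the Atiyah--Bott--Shapiro class of $W$.
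\end{proof}

\end{document}
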